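\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rational parametrization of instantons of charges 4, 5 and 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

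\begin{document}

\begin{abstract}
We solve the ADHM equations for $Sp(r)$-instantons of charge $k$ on $S^4$
whenever $3k\le 8r+10$: the general solution is produced by an
orthogonalization process, and depends rationally on free real parameters.
For $SU(2)$, where the general solution was known for $k\le3$, this covers
$k=4,5,6$. We prove that in these three cases the framed moduli space is
rational over $\BQ$. We also prove that the moduli space of mathematical
instantons of charge $7$ on $\BP^3$ is rational over $\BC$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
M.~Atiyah, V.~Drinfeld, N.~Hitchin and Yu.~Manin \cite{adhm} have reduced the
self-duality equations on $S^4$ to a system of quadratic equations on a
quaternionic matrix. In order to write down the general instanton of charge
$k$ one still has to solve this system. For the group $SU(2)=Sp(1)$ the ansatz
of \cite{jnr} gives all the solutions if $k\le2$. The case $k=3$ was treated
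in 1978 by N.~Christ, E.~Weinberg and N.~Stanton \cite{cws}, and a rational
parametrization was given by V.~Korepin and S.~Shatashvili \cite{ks}. To our
knowledge, the general solution has not been found for any $k\ge4$; see
\cite{dhkm} for this problem and its role in the instanton calculus.

\subsection{}
We solve it for $k=4,5,6$, and more generally for the group $Sp(r)$ in the
range
$$3k\le 8r+10.$$
Before any normalization, an ADHM datum is a collection $b_1,\ldots,b_k$ of
quaternionic $(k+r)\times2$ matrices, and the equations say that $b_j$ is
orthogonal to $b_i\cdot\mathfrak{sp}(2)$ for $i<j$. So we start with arbitrary
matrices $w_1,\ldots,w_k$, and successively project $w_j$ to the orthogonal
complement of $\sum_{i<j}b_i\cdot\mathfrak{sp}(2)$. The result always satisfies
the equations. The issue is whether a general result is nondegenerate, and
whether a general instanton arises in this way. Theorem~\ref{main} says that
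both answers are positive in the above range.

\subsection{}
This parametrization has superfluous parameters. For $SU(2)$ we remove all of
them: the framed moduli space $\CM_k$ is rational over $\BQ$ for $k=4,5,6$
(Theorem~\ref{framed}). Thus a general framed instanton is described by exactly
$8k$ independent real invariants, and every other rational invariant is a
rational function of those.

\subsection{}
The complexification of the unframed moduli space is an irreducible component
$I_k$ of the moduli space of mathematical instanton bundles on $\BP^3$. (For
odd $k$ it is the whole space according to \cite{t}; we do not use this.) The
variety $I_k$ is rational for $k\le3$ \cite{h}, \cite{es}, and for $k=5$
\cite{k}. D.~Markushevich and A.~Tikhomirov \cite{mt2} have proved that it is
unirational for $k\le7$. We prove that $I_7$ is rational
(Theorem~\ref{seven}).

Rationality over $\BC$ for all $k$ was announced in the preprints \cite{mt1},
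\cite{ht}. The later paper \cite{mt2} asserts only unirationality for $k\le7$,
and we do not rely on these announcements. In any case, a parametrization over
$\BC$ does not parametrize instantons on $S^4$, since it need not respect the
real structure.

\subsection{}
The ADHM construction is recalled in \S2. In \S3 we study instantons made of
$k$ small distant lumps, a limit already used in \cite{cws}. In this limit our
problem turns into a question on linear independence. We answer it by a
degeneration to a packing problem, in the spirit of \cite{dr}.
Theorem~\ref{main} is deduced in \S4. In \S5 we pass to the Gram matrices of
ADHM data, which are the classical hypernets of quadrics, and prove
Theorem~\ref{framed}. The idea of restricting a hypernet to a subspace, which
lowers the charge and raises the rank, is taken from \cite{t}, \cite{bmt}.
In \S6 we treat $I_7$, using Barth's bilinear form of the complex equations
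\cite{b}, cf.~\cite{mt2}. The rank computation there is done by splitting a
complete graph into two sparse ones, a device of rigidity theory \cite{w}.

\subsection{}
The problem for arbitrary charge is not solved here. We have no real
parametrization for $SU(2)$ and $k\ge7$, and our process stops exactly at the
bound $3k\le8r+10$, see Remark~\ref{sharp}. Over $\BC$ we do not decide whether
the unframed spaces $I_4$, $I_6$ and $I_k$, $k\ge8$, are rational.

\section{ADHM data}

\subsection{}
We denote by $X^\dagger$ the conjugate transpose of a matrix over the
quaternions $\BH$, and by $\im$ the imaginary part, taken entry by entry.
Spaces of quaternionic matrices are viewed as the real points of affine spaces
over $\BQ$. They carry the Euclidean product $(X,Y)=\re\tr X^\dagger Y$. There
is an orthogonal decomposition $\Mat_{2\times2}(\BH)=\CH\oplus\fs$ into the
Hermitian and skew-Hermitian matrices; $\dim\CH=6$, and $\dim\fs=10$.

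We fix $k\ge2$, $r\ge1$, and set $N=k+r$, $V=\Mat_{N\times2}(\BH)$.

\subsection{The ADHM construction}
\label{adhm}
An {\em ADHM datum} is a collection $b=(b_1,\ldots,b_k)\in V^k$ such that
$b_i^\dagger b_j\in\CH$ for all $i,j$. The condition is symmetric in $i,j$, and
is void for $i=j$. Since $(b_iY,b_j)=(Y,b_i^\dagger b_j)$, it is equivalent to
\begin{equation}
\label{orth}
b_j\perp b_i\fs\qquad\text{for all }i<j.
\end{equation}
For $\xi\in\BH^2$ let $M(\xi)=(b_1\xi,\ldots,b_k\xi)$. The matrix
$M(\xi)^\dagger M(\xi)$ is real, and $b$ is called {\em nondegenerate} if it is
invertible for all $\xi\ne0$. As this Gram matrix is real, the vectors $b_j\xi$
are dependent over $\BH$ iff they are dependent over $\BR$, iff they are
dependent over $\BC$. Eliminating $\xi\in\BC\BP^3$, we see that nondegeneracy
is a Zariski open condition.

For a nondegenerate $b$ the orthogonal projectors
\begin{equation}
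\label{proj}
P(\xi)=1-M(\xi)\bigl(M(\xi)^\dagger M(\xi)\bigr)^{-1}M(\xi)^\dagger
\end{equation}
define a subbundle of the trivial bundle $\BH^N$ on $\BH\BP^1=S^4$. According
to \cite{adhm}, \cite{a}, the induced connection is an $Sp(r)$-instanton of
charge $k$. This gives a bijection between the gauge equivalence classes of
such instantons and the $Sp(N)\times GL_k(\BR)$-orbits of nondegenerate data.

\subsection{Normal form}
\label{normal}
Let $C_j,D_j$ be the two columns of $b_j$. Every nondegenerate orbit contains a
datum with
$$(C_1,\ldots,C_k)=\begin{pmatrix}L\\B\end{pmatrix},\qquad
(D_1,\ldots,D_k)=\begin{pmatrix}0\\1\end{pmatrix},$$
where $L\in\Mat_{r\times k}(\BH)$, $B\in\Mat_{k\times k}(\BH)$. The equations
then take the familiar form
\begin{equation}
\label{LB}
B=B^t,\qquad \im(L^\dagger L+B^\dagger B)=0.
\end{equation}
A solution is degenerate iff $Lh=0$ and $Bh=hx$ for some $0\ne h\in\BR^k$,
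$x\in\BH$. Let $Z$ be the set of nondegenerate real solutions of \eqref{LB}.
We will use two known facts.

(a) The differential of the equations \eqref{LB} is surjective at the points of
$Z$. The group $O(k)$ acts freely on $Z$, and $Z/O(k)$ is the moduli space of
instantons framed at infinity; see \cite{a}, \cite{d}.

(b) $Z/O(k)$ is connected. For $r=1$ this is due to C.~Taubes \cite{ta}. For
any $r$ this space is identified in \cite{d} with the moduli space of
$Sp_{2r}(\BC)$-bundles on $\BP^2$ trivialized at a line, and the latter is
connected by \cite{bfg}.

For $r=1$ we write $\CM_k=Z/O(k)$.

\subsection{Birational quotients}
\label{noname}
In \S\S5--6 the sign $\approx$ denotes birational equivalence, and $X/G$ denotes
a variety whose function field is the field of $G$-invariant rational functions
on $X$. Recall the {\em no-name lemma}, see \cite{cs}: if a linear algebraic
group $G$ over a field of characteristic $0$ acts generically freely on $X$,
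and $E$ is a $G$-equivariant vector bundle of rank $n$ on $X$, then
$E/G\approx(X/G)\times\BA^n$ and $\BP(E)/G\approx(X/G)\times\BP^{n-1}$.

\section{Small instantons}

\subsection{The limit equations}
Let $y_1,\ldots,y_k\in\BH$, let $q$ be a matrix with columns
$q_1,\ldots,q_k\in\BH^r$, and let $\beta$ be a symmetric quaternionic matrix
with zero diagonal. We substitute
\begin{equation}
\label{subst}
L=\varepsilon q,\qquad B=\diag(y_1,\ldots,y_k)+\varepsilon^2\beta
\end{equation}
into \eqref{LB} and divide by $\varepsilon^2$. Since
$\im(\bar\beta_{ij}y_j)=-\im(\bar y_j\beta_{ij})$, we obtain
\begin{equation}
\label{eps}
\im\Bigl((\bar y_i-\bar y_j)\beta_{ij}+q_i^\dagger q_j+
\varepsilon^2\sum_{l}\bar\beta_{li}\beta_{lj}\Bigr)=0,\qquad i<j.
\end{equation}
If the $y_j$ are distinct, then for $\varepsilon=0$ the left hand sides form a
surjective affine function of $\beta$. In particular, a solution $\beta$ exists
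for any $q$.

\begin{lemma}
\label{dilute}
Let $(y,q,\beta)$ solve \eqref{eps} for $\varepsilon=0$, with distinct $y_j$
and nonzero $q_j$. Then there is a continuous family of solutions
$(y,q,\beta(\varepsilon))$ with $\beta(0)=\beta$, and for small
$\varepsilon\ne0$ the pair \eqref{subst} lies in $Z$.
\end{lemma}

{\sl Proof:} The family exists by the implicit function theorem. Suppose the
pairs are degenerate along a sequence $\varepsilon\to0$. Then there are unit
vectors $h_\varepsilon\in\BR^k$ with $qh_\varepsilon=0$ and
$Bh_\varepsilon=h_\varepsilon x_\varepsilon$. The $x_\varepsilon$ are bounded,
so a subsequence converges to a unit vector $h$ and a quaternion $x$ with
$qh=0$, $\diag(y)h=hx$. The $y_j$ being distinct, $h$ is a coordinate vector up
to sign. Hence some $q_j$ vanishes, a contradiction.
\qed

\subsection{Trominoes}
Let $s=r+1$, $m=k-1$, and $\Conf=(\BH^s\times\BH)^m$. The inequality
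$3k\le8r+10$ is equivalent to $3m<8s$, and we assume it till the end of the
section. For $c=(Q_j,y_j)_{j\le m}\in\Conf$ we consider the $\BR$-linear map
$$\tau_c:\ \BH^s\oplus\BH^s\to(\im\BH)^m,\qquad
(\lambda,\mu)\mapsto\bigl(\im Q_j^\dagger(\lambda+\mu y_j)\bigr)_{j\le m}.$$
Its adjoint is
\begin{equation}
\label{adj}
\tau_c^*(a_1,\ldots,a_m)=\Bigl(\sum_jQ_ja_j,\ \sum_jQ_ja_j\bar y_j\Bigr).
\end{equation}

\begin{lemma}
\label{tromino}
$\tau_c$ is surjective for a general $c$.
\end{lemma}

{\sl Proof:} For a column $Q\in\BH^s$ and a row $\ell\in\Mat_{1\times2}(\BH)$
consider the subspace $Q(\im\BH)\ell\subset\Mat_{s\times2}(\BH)$. A general row
has the form $\ell=p(1,\bar y)$ with $0\ne p\in\BH$, and then our subspace
equals $Qp(\im\BH)(1,\bar y)$. So by \eqref{adj} we have to prove that $m$
general subspaces of this kind span a space of dimension $3m$. This may be
checked after complexification.

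Over $\BC$, the column $Q$ becomes a $2s\times2$ matrix with columns $u_0,u_1$,
the row $\ell$ becomes a $2\times4$ matrix with rows $l_0,l_1$, and $\im\BH$
becomes $\mathfrak{sl}_2$. The subspace is spanned by
$u_0l_1,\ u_1l_0,\ u_0l_0-u_1l_1$. If we replace $u_1$ by $tu_1$ and let
$t\to0$, it tends to the span of $u_0l_1,\ u_1l_0,\ u_0l_0$. Let us take for
$u_0,u_1$ and for $l_0,l_1$ pairs of neighbouring coordinate vectors. Then the
limit is spanned by three matrix units forming an L-shaped tromino on the
$2s\times4$ board, and every such tromino occurs.

By semicontinuity it remains to place $\lfloor8s/3\rfloor$ disjoint trominoes
on this board. A $2\times3$ rectangle is a union of two trominoes, so the
$2\times4$ board contains $2$ of them, and the $6\times4$ board contains $8$.
The $4\times4$ board contains $5$, see \cite{g}: remove the central $2\times2$
square, put a tromino on what is left of each quadrant, and one more in the
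centre. Finally, we cut the $2s\times4$ board into $6\times4$ boards and a
remainder of height $0$, $2$ or $4$.
\qed

\subsection{Adding one more lump}
The kernel of $\tau_c$ is nonzero. We use it to complete $c$ to a solution of
the limit equations.

\begin{lemma}
\label{config}
There is a solution $(y,q,\beta)$ as in Lemma~\ref{dilute} such that $\tau_c$
is surjective for $c=(Q_j,y_j)_{j\le m}$, where
$Q_j=(q_j,\beta_{jk})\in\BH^r\oplus\BH$.
\end{lemma}

{\sl Proof:} Consider the semialgebraic set $X$ of triples $(c,\lambda,\mu)$
with $\tau_c$ surjective and $0\ne(\lambda,\mu)\in\ker\tau_c$. By
Lemma~\ref{tromino} it is nonempty of dimension $\dim\Conf+8s-3m$.

Let us fix $(\lambda,\mu)\ne0$. If $\lambda+\mu y_j\ne0$, the $j$-th equation
imposes three independent linear conditions on $Q_j$. The equality
$\lambda+\mu y_j=0$ holds for at most one value of $y_j$. Hence the fiber of
$X$ over $(\lambda,\mu)$ has dimension at most $\dim\Conf-3m$. Since $s\ge2$,
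the pairs $\lambda,\mu$ dependent over $\BH$ form a set of dimension less than
$8s$. So $X$ has a point with $\lambda,\mu$ independent.

The group $GL_s(\BH)$ acts on $X$ by $\lambda\mapsto g\lambda$,
$\mu\mapsto g\mu$, $Q_j\mapsto(g^\dagger)^{-1}Q_j$. Thus we may assume that
$\lambda=(q_k,0)$ with $q_k\ne0$, and $\mu=(0,-1)$. Now $\lambda+\mu y$ never
vanishes. Therefore the $c$ with $\tau_c(\lambda,\mu)=0$ form a vector bundle
over $\BH^m$, in particular a connected real analytic manifold. Each of the
following conditions holds somewhere on it, and hence on a dense open subset:
$\tau_c$ is surjective; the $y_j$ are distinct and nonzero; the components
$q_j\in\BH^r$ of the $Q_j$ are nonzero (take $Q_j=\lambda$). We choose $c$
satisfying all three.

We put $y_k=0$, and let $\beta_{jk}$ be the last coordinate of $Q_j$. Then
$$0=\im Q_j^\dagger(\lambda+\mu y_j)=\im(q_j^\dagger q_k+\bar y_j\beta_{jk}),$$
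which is the equation \eqref{eps} for the pair $(j,k)$ and $\varepsilon=0$.
The remaining entries $\beta_{ij}$, $i<j<k$, are found from their own
equations.
\qed

\section{The general solution}

\subsection{Regular collections}
We say that $(b_1,\ldots,b_j)\in V^j$ is {\em regular} if the linear map
$$\Lambda_j:\ \fs^j\to V,\qquad(Y_1,\ldots,Y_j)\mapsto\sum_{i\le j}b_iY_i$$
is injective. Regularity passes to subcollections, and is preserved by the
left action of $GL_N(\BH)$.

\begin{proposition}
\label{dense}
Let $3k\le8r+10$. The data with $(b_1,\ldots,b_{k-1})$ regular are open and
dense among all the nondegenerate ADHM data.
\end{proposition}

{\sl Proof:} First we exhibit one such datum. Take $(y,q,\beta)$ from
Lemma~\ref{config}, and let $b(\varepsilon)$ be the nondegenerate data given by
Lemma~\ref{dilute}. In the matrices $b_j(\varepsilon)$, $j\le m=k-1$, we divide
the first $r$ rows by $\varepsilon$, and the last row by $\varepsilon^2$. The
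resulting matrices have limits as $\varepsilon\to0$. In the limit of the $j$-th
matrix these $r+1$ rows form the block $(Q_j,0)$. Among the other $m$ rows, the
$j$-th one is $(y_j,1)$, and the rest vanish.

Let $(Y_j)$ lie in the kernel of $\Lambda_m$ for the limit collection. Then
$(y_j,1)Y_j=0$, which for a skew-Hermitian matrix means that
$$Y_j=\begin{pmatrix}a_j&-a_j\bar y_j\\-y_ja_j&y_ja_j\bar y_j\end{pmatrix},
\qquad a_j\in\im\BH.$$
The remaining rows give $\sum_jQ_ja_j(1,-\bar y_j)=0$, that is,
$\tau_c^*(a)=0$. Hence $a=0$. So the limit collection is regular, and so is
$(b_1(\varepsilon),\ldots,b_m(\varepsilon))$ for small $\varepsilon\ne0$.

Now regularity is the nonvanishing of the polynomial
$\delta(b)=\det(\Lambda_m^*\Lambda_m)$. It is invariant under $Sp(N)$ and under
the change of sign of $b_1$. By \ref{normal}, the real analytic manifold
$Z\times^{O(k)}GL_k(\BR)$ is a principal $GL_k(\BR)$-bundle over a connected
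base. So it is either connected, or has two components exchanged by this change
of sign. Therefore $\delta$ is nonzero on a dense subset of it. Every
nondegenerate datum is an $Sp(N)$-translate of a datum coming from this
manifold, and the Proposition follows.
\qed

\subsection{Orthogonalization}
Given $w=(w_1,\ldots,w_k)\in V^k$ we define successively
\begin{equation}
\label{GS}
b_1=w_1,\qquad
b_{j+1}=w_{j+1}-\Lambda_j(\Lambda_j^*\Lambda_j)^{-1}\Lambda_j^*\,w_{j+1},
\end{equation}
where $\Lambda_j$ is built from $b_1,\ldots,b_j$. Let $\Omega\subset V^k$ be
the set of $w$ for which all these inverses exist and the resulting collection
$b(w)$ is nondegenerate.

\begin{theorem}
\label{main}
Let $3k\le8r+10$. Then $\Omega$ is a nonempty Zariski open subset of
$V^k=\BR^{8Nk}$. The map $w\mapsto b(w)$ is given by rational functions with
rational coefficients, and its image is open and dense among the nondegenerate
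ADHM data. Thus \eqref{GS} and \eqref{proj} give a rational parametrization of
a dense open subset of the moduli space of $Sp(r)$-instantons of charge $k$.
In particular, this holds for $SU(2)$ and $k=4,5,6$.
\end{theorem}

{\sl Proof:} The matrix $b_{j+1}$ is the orthogonal projection of $w_{j+1}$ to
$(\sum_{i\le j}b_i\fs)^\perp$, so $b(w)$ satisfies \eqref{orth}. By induction,
$b_j$ is a rational function of $w$ defined over $\BQ$, and the nonvanishing of
the successive determinants is a Zariski open condition. So is nondegeneracy,
by \ref{adhm}.

If $b$ is a nondegenerate datum with $(b_1,\ldots,b_{k-1})$ regular, then the
process applied to $w=b$ is defined and returns $b$. Hence the image of
$\Omega$ is exactly the set considered in Proposition~\ref{dense}. In
particular, $\Omega$ is nonempty.
\qed

\medskip

For $r=1$ the gauge potential itself is rational. For a general fixed
$n_0\in\BH^N$ put $n(x)=P(1,x)n_0$, $x\in\BH$. In the gauge $n/|n|$ the
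potential equals $\im(n^\dagger dn)/|n|^2$. The passage to the normal form
\ref{normal} is explicit as well, but it involves square roots, since one has
to orthonormalize the $D_j$.

\begin{remark}
\label{sharp}
The matrix $b_j$ runs over a vector space of dimension $8N-10(j-1)$. For
$SU(2)$ and $k=4$ these dimensions are $40,30,20,10$. Their sum is
$29+55+16$, the dimension of the moduli space plus that of
$Sp(5)\times GL_4(\BR)$. In general the last space contains
$b_1,\ldots,b_k$, which are independent for a nondegenerate datum. So
$\Omega\ne\emptyset$ forces $8N-10(k-1)\ge k$, that is, $3k\le8r+10$.
\end{remark}

\section{Rationality of $\CM_k$}

\subsection{Hypernets}
\label{hyper}
In this section $r=1$, $k\in\{4,5,6\}$, $N=k+1$, and all the varieties are
defined over $\BQ$. A {\em hypernet} of size $j$ is a symmetric $j\times j$
matrix $A=(A_{il})$ with entries in $\CH$. We view it also as a symmetric
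bilinear map $A(e,e')$ with values in $\CH$, and as a quaternionic Hermitian
$2j\times2j$ matrix. Its rank is the quaternionic rank; at a complex point this
is half of the rank of the corresponding $4j\times4j$ matrix. We write
$A^{(i)}$ for the upper left corner of size $i$. An ADHM datum has the
{\em Gram hypernet} $A_{il}=b_i^\dagger b_l$.

We call $A$ {\em regular} if $AY\ne0$ for every nonzero block column
$Y\in\fs^j$. For Gram hypernets this agrees with the regularity of
$(b_1,\ldots,b_j)$. Let $R(A)\subset\CH^j$ be the space of block columns with
Hermitian blocks which have the form $Aw$, $w\in\Mat_{2j\times2}(\BH)$. All the
columns $Aw$ form a space of dimension $8\rk A$, and regularity means that it
projects onto $\fs^j$. Hence the spaces $R(A)$ form a vector bundle over the
variety of regular hypernets of a given size and rank.

\subsection{The tower}
\label{tower}
Put $\rho_j=\min(2j,N)$. Let $U_j$ be the variety of hypernets $A$ of size $j$
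such that $\rk A^{(i)}=\rho_i$ for all $i\le j$, and $A^{(j-1)}$ is regular.
We write $U=U_k$.

For $A\in U_j$ the column $u_j=(A_{ij})_{i<j}$ lies in $R(A^{(j-1)})$, because
$A^{(j-1)}$ either is invertible or has the same rank as $A$. Writing
$u_j=A^{(j-1)}w$, we define the Schur complement
$S_j=A_{jj}-w^\dagger A^{(j-1)}w\in\CH$. It does not depend on $w$, and
$\rk A=\rk A^{(j-1)}+\rk S_j$. Thus a point of $U_j$ consists of

(a) a regular point $A^{(j-1)}$ of $U_{j-1}$;

(b) a vector $u_j\in R(A^{(j-1)})$;

(c) a matrix $S_j\in\CH$ of rank $\rho_j-\rho_{j-1}$.

\noindent
The matrices in (c) form an open subset of $\CH$, or the punctured cone
$X_{11}X_{22}=|X_{12}|^2$, or a point. So $U_j$, if nonempty, is smooth,
geometrically irreducible, and rational. Let $T$ be the closure of $U$ in the
space of all hypernets.

\begin{lemma}
\label{closure}
$U$ is nonempty, and $T$ is the Zariski closure of the set of Gram hypernets of
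nondegenerate ADHM data. In particular, $T$ is stable under scalars, $GL_k$ and
$GL_2(\BH)$.
\end{lemma}

{\sl Proof:} Let $f_1,\ldots,f_N$ be the standard basis of $\BH^N$, and
$f_{N+1}=0$. For $j\le\lceil N/2\rceil$ take $w_j=(f_{2j-1},f_{2j})$. The
corresponding steps of \eqref{GS} are defined, and give $b_j=w_j$. Hence for a
general $w$ the columns of $b_1,\ldots,b_j$ span a space of dimension $\rho_j$,
for every $j\le k$. By Theorem~\ref{main}, the Gram hypernets of a dense set of
nondegenerate data lie in $U$.

Conversely, a real point of $U$ close to such a hypernet is positive
semidefinite of rank $N$. So it is again the Gram hypernet of a nondegenerate
datum. These points are Zariski dense, since $U$ is smooth and geometrically
irreducible.
\qed

\subsection{A slice}
\label{slicesec}
Let $\Gamma=\BG_a^4\rtimes\BG_m\subset GL_2(\BH)$ be the group of substitutions
$C_j\mapsto tC_j+D_ja$, $D_j\mapsto D_j$, with $t$ a scalar and $a$ a
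quaternion. It acts on instantons by translations and dilations. The dilation
$\delta_t$ multiplies the entries $X_{11},X_{12},X_{22}$ of $X\in\CH$ by
$t^2,t,1$. Let $e_1,\ldots,e_k$ be the standard basis of $\BQ^k$, and let
$G_1\subset GL_k$ be the stabilizer of $e_1$. The group
$G=\BG_m\times\Gamma\times G_1$ acts on $T$, the first factor acting by scalars.

\begin{proposition}
\label{slice}
There is a rational subvariety $\Sigma\subset U$ such that the action map
$G\times\Sigma\to T$ is birational.
\end{proposition}

{\sl Proof:} We begin with the choice of a base point. Letting
$\varepsilon\to0$ in Lemma~\ref{dilute}, we see that $T$ contains the diagonal
hypernets with the entries $(y_j,1)^\dagger(y_j,1)$. Such matrices span $\CH$,
so for $k\le6$ we can choose $k$ independent ones. Then for $e'=\sum e_j$ the
map $e\mapsto A(e',e)$ is injective. Since $T$ is $GL_k$-stable, the condition
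\begin{equation}
\label{inj}
A_{11},A_{12},\ldots,A_{1k}\ \text{ are linearly independent}
\end{equation}
holds on a dense open subset of $T$.

Take a real positive semidefinite point of $U$ satisfying \eqref{inj}. Both $U$
and \eqref{inj} are preserved by $GL_2(\BH)$ and by the upper triangular
matrices in $GL_k$. The matrix $A_{11}$ is positive definite, so we can arrange
that $A_{11}=1$ and that $A_{12}$ is diagonal, necessarily nonscalar. Replacing
$e_2$ by a combination of $e_1,e_2$, we get $A_{12}=\diag(1,0)$. Thus the
subvariety of $U$ with these values of $A_{11},A_{12}$ is nonempty. By
\ref{tower} it is rational, and the entries of $S_2$ are among its birational
coordinates. Hence it has a $\BQ$-point $A^0$ satisfying \eqref{inj} for which
$\kappa:=\re(S_2)_{12}\ne0$.

Out of the six standard coordinates on $\CH$ we select $k$, so that for the
resulting projection $\varphi:\CH\to\BA^k$ the vectors $\varphi(A^0_{1j})$ form
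a basis. We impose the following conditions on $A\in U$:

(i) $A_{11}=\diag(\sigma,1)$ for some $\sigma$;

(ii) $\varphi\bigl(A_{12}-\diag(\sigma,0)\bigr)=0$, and $\re(S_2)_{12}=\kappa$;

(iii) $\varphi(A_{1j})=\varphi(A^0_{1j})$ for $3\le j\le k$.

They hold at $A^0$. The conditions (i), (ii) cut out in $U_2$ an open subset of
an affine space, of codimension $5+k+1$.

For $j\ge3$ the condition (iii) is an affine condition on
$u_j\in R(A^{(j-1)})$. Its linear part is surjective at $A^0$. Indeed, the
corner of $A^0$ of size $j-1$ either is invertible or has the same rank as
$A^0$. So all the $k$ columns $(A^0_{il})_{i<j}$, $1\le l\le k$, lie in its
space $R$, and they are sent to the basis $\varphi(A^0_{1l})$. Therefore, over
a neighbourhood of the base point, (iii) defines an affine subbundle of
codimension $k$.

Going up the tower \ref{tower}, we obtain a rational subvariety $\Sigma\ni A^0$
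of $U$ on which (i)--(iii) hold. Its codimension is $6+k(k-1)=\dim G$. We shrink
it so that the $\varphi(A_{1j})$ form a basis for all $A\in\Sigma$.

It remains to show that the action map is injective on complex points. Suppose
that $(c,(t,a),h)\in G$ sends $A\in\Sigma$ to $A'\in\Sigma$. Since $he_1=e_1$,
we have
$$A'_{11}=c\begin{pmatrix}t^2\sigma+|a|^2&\bar a\\a&1\end{pmatrix}.$$
So (i) gives $c=1$, $a=0$, $\sigma'=t^2\sigma$. Next,
$$A'_{12}-\diag(\sigma',0)=\delta_t\bigl(A(e_1,he_2)-\diag(\sigma,0)\bigr),$$
and $\delta_t$ preserves $\ker\varphi$. Hence
$\varphi(A(e_1,he_2))=\varphi(A(e_1,e_2))$, and $he_2=e_2$. It follows that
$S_2'=\delta_tS_2$, so $t\kappa=\kappa$, and $t=1$. Finally, (iii) gives
$he_j=e_j$ for $j\ge3$.
\qed

\subsection{Framings}
\label{framings}
For a hypernet $A$ let $g(A)$ be the symmetric $k\times k$ matrix of the lower
right entries of the $A_{ij}$. Over the open subset of $T$ where $\rk A=N$ and
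$g(A)$ is invertible, consider the Hermitian spaces $W_A=\BH^{2k}/\ker A$. We
denote the images of the basis vectors by $C_1,D_1,\ldots,C_k,D_k$. The
orthogonal complements $\CE_A$ of $D_1,\ldots,D_k$ form a vector bundle $\CE$
of rank $4$ with a nondegenerate quadratic form. Let $\widetilde T$ be the
variety of pairs $(A,v)$ where $v\in\CE_A$ has norm $1$. It is geometrically
irreducible.

We have $\widetilde T=GL_k\times^{O_k}\widetilde T_1$, where $\widetilde T_1$
is given by $g(A)=1$. On $\widetilde T_1$ the vectors $v,D_1,\ldots,D_k$ form an
orthonormal basis of $W_A$. The coordinates of the $C_j$ in this basis form a
solution $(L,B)$ of \eqref{LB}, which determines $(A,v)$. By
Lemma~\ref{closure}, this identifies $\widetilde T_1$ with a dense open subset
of the Zariski closure of $Z$. Let $\BQ(\CM_k)$ denote the field of
$O(k)$-invariant functions on $Z$ which are rational in the entries of $L,B$,
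with rational coefficients. We conclude that $\BQ(\CM_k)$ is the function field
of $\widetilde T/GL_k$.

\begin{theorem}
\label{framed}
For $k=4,5,6$ the field $\BQ(\CM_k)$ is a purely transcendental extension of
$\BQ$ of transcendence degree $8k$.
\end{theorem}

{\sl Proof:} The group $GL_k$ acts generically freely on $\widetilde T$. To see
this, take $(L,B)\in Z$. The smallest subspace of $\BR^k$ containing the four
real components of $L$ and stable under those of $B$ is all of $\BR^k$, for
otherwise the reflection in it would fix $(L,B)$. This is a Zariski open
property, and it forces the stabilizer in $O_k(\BC)$ to be trivial.

The group $\Gamma$ acts by $(L,B)\mapsto(tL,tB+a)$. Let $B_0$ be the traceless
part of $\re B$. By Lemma~\ref{dilute}, the invariants $\tr B_0^2$ and
$\tr B_0^3$ are not identically zero. So a general point of
$\widetilde T/GL_k$ is moved by a unique element of $\Gamma$ to the locus
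$\tr B=0$, $\tr B_0^3=\tr B_0^2$. Hence $GL_k\times\Gamma$ acts generically
freely on $\widetilde T$, and for $X=\widetilde T/(GL_k\times\Gamma)$ we have
$$\widetilde T/GL_k\approx X\times\Gamma\approx X\times\BA^5.$$

The stabilizer in $GL_k$ of the point $[e_1]\in\BP^{k-1}$ is the product of the
centre $\BG_m$ and $G_1$. So the no-name lemma gives
$$X\times\BP^{k-1}\approx(\widetilde T\times\BP^{k-1})/(GL_k\times\Gamma)
\approx\widetilde T/(\BG_m\times\Gamma\times G_1).$$
The centre acts by $(A,v)\mapsto(z^2A,z^{-1}v)$. Its orbits are the fibers of
the map which remembers $A$ and $v$ only up to independent scalar factors.
Therefore the last quotient is birational to $\BP(\CE)/G$. By
Proposition~\ref{slice},
$$\BP(\CE)/G\approx\BP(\CE|_\Sigma)\approx\Sigma\times\BP^3.$$
Thus $X\times\BP^{k-1}$ is rational. Since $k-1\le5$, so is $X\times\BA^5$. Its
dimension is $\dim Z-\dim O(k)=8k$ by \ref{normal}(a).
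\qed

\section{Mathematical instantons of charge 7}

\subsection{Barth's equations}
\label{barth}
Now $r=1$, $k=7$, and the base field is $\BC$. Let $\overline Z$ be the Zariski
closure of $Z$ in the variety of complex solutions of \eqref{LB}. By
\ref{normal}, it is the union of those irreducible components which meet $Z$,
and $O_7$ permutes them transitively. The group $SL_2$ changes the framing,
multiplying $L$ on the left. The monad description of instanton bundles
\cite{a}, \cite{b} gives $I_7\approx\overline Z/(O_7\times SL_2)$.

We identify $\BH\otimes\BC$ with $\Mat_{2\times2}(\BC)$. The two rows $X',X''$
of a matrix $X$ will be viewed as polynomials of degree $\le1$ in a variable
$z$. Then $\im\BH\otimes\BC$ is identified with the polynomials of degree
$\le2$, so that $\im(\bar XY)$ corresponds to $X'Y''-X''Y'$. The equations
\eqref{LB} become
\begin{equation}
\label{bilinear}
[B',B'']+(L')^tL''-(L'')^tL'=0,
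\end{equation}
where $B',B''$ are symmetric. For a fixed $(B',L')\in\BA^{70}$ this is a system
of $63$ linear equations on $(B'',L'')\in\BA^{70}$. The solutions lying over
the open set where these equations are independent form a vector bundle
$\mathcal V$ of rank $7$. We will show that this open set is nonempty, and that
$\mathcal V$ is dense in $\overline Z$.

\subsection{Two graphs}
In the same notation, the equations \eqref{eps} for $\varepsilon=0$ read
\begin{equation}
\label{limit}
(y_i'-y_j')\beta_{ij}''-(y_i''-y_j'')\beta_{ij}'+q_i'q_j''-q_i''q_j'=0,
\qquad i<j.
\end{equation}

\begin{lemma}
\label{graphs}
For a general $(y',\beta',q')$ the $63$ linear equations \eqref{limit} on
$(y'',\beta'',q'')$ are independent. They have a solution such that
$y_i'-y_j'$ and $y_i''-y_j''$ are linearly independent for all $i<j$.
\end{lemma}

{\sl Proof:} We may assume that $y_i'-y_j'$ has degree exactly one; let
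$z_{ij}$ be its root. The first term of \eqref{limit} is an arbitrary
polynomial of degree $\le2$ vanishing at $z_{ij}$. So after the elimination of
$\beta''$ we are left with $21$ linear forms in $(y'',q'')$:
$$F_{ij}=\bigl(-(y_i''-y_j'')\beta_{ij}'+q_i'q_j''-q_i''q_j'\bigr)(z_{ij}).$$
It suffices to prove that, for each pair $a<b$, these forms together with
$(y_a''-y_b'')(z_{ab})$ are independent. The condition is open, so by symmetry
it is enough to give one example for $(a,b)=(1,2)$.

Take $y_i'=iz+i^2$, so that $z_{ij}=-(i+j)$. Call a graph on $\{1,\ldots,7\}$
{\em sparse} if its vertices can be deleted one by one, each having at most two
edges at the moment of deletion. For a sparse graph the forms
$(p_i-p_j)(z_{ij})$, indexed by its edges, are independent on the space of
$7$-tuples $(p_i)$ of polynomials of degree $\le1$. Indeed, if $j$ is the first
deleted vertex, then $p_j$ enters at most two of the forms, through its values
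at distinct points. So these forms do not occur in any linear relation, and we
continue by induction.

The graph $\Delta_1$ with the edges $|i-j|\le2$ is sparse: delete $7,6,\ldots,1$.
The graph $\Delta_2$ with the edges
$$12,\ 14,\ 15,\ 16,\ 17,\ 25,\ 26,\ 27,\ 36,\ 37,\ 47$$
is sparse too: delete $3,4,5,6,7,1,2$. Their union is the complete graph, and
their only common edge is $12$.

We put $q_i'=1$; we put $\beta_{ij}'=0$ on the edges of $\Delta_2$, and
$\beta_{ij}'=1$ on the other edges. The $11$ forms $F_{ij}$, $ij\in\Delta_2$,
equal $(q_j''-q_i'')(z_{ij})$. They are independent and do not involve $y''$.
The $y''$-parts of the other ten forms $F_{ij}$ and of $(y_1''-y_2'')(z_{12})$
are, up to sign, the $11$ independent forms attached to $\Delta_1$. Hence all
the $22$ forms are independent.
\qed

\begin{proposition}
\label{bundle}
$\mathcal V$ is a dense open subset of $\overline Z$.
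\end{proposition}

{\sl Proof:} Let $\mathcal X$ be the variety of complex solutions
$(y,q,\beta,\varepsilon)$ of \eqref{eps}. Let $\mathcal D\subset\mathcal X$ be
the locus where $\varepsilon=0$ and all the matrices $y_i-y_j$ are invertible.
It is an affine bundle over an open subset of the space of $(y,q)$, so it is
irreducible. Along $\mathcal D$ the derivative of \eqref{eps} with respect to
$\beta$ is surjective, so $\mathcal X$ is smooth over the $\varepsilon$-line
there. Hence exactly one irreducible component $\mathcal X_0$ of $\mathcal X$
meets $\mathcal D$. It contains $\mathcal D$ and dominates the
$\varepsilon$-line.

For $\varepsilon\ne0$, the substitution \eqref{subst} identifies $\mathcal X_0$
with $Z_0\times\BC^*$, where $Z_0$ is an irreducible component of the variety
\eqref{bilinear}. By Lemma~\ref{dilute}, $Z_0$ meets $Z$, so
$Z_0\subset\overline Z$. By Lemma~\ref{graphs}, at some point of $\mathcal D$
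the equations are independent as linear equations on the doubly primed
variables. The same holds at the nearby points of $\mathcal X_0$, so $Z_0$
meets $\mathcal V$. Since $\mathcal V$ is irreducible and open in the variety
\eqref{bilinear}, its closure is $Z_0$. Finally, $\mathcal V$ is $O_7$-stable,
so $Z_0=\overline Z$.
\qed

\subsection{The quotient}
It remains to divide by $O_7\times SL_2$. This is where we use that the charge
is odd.

\begin{theorem}
\label{seven}
$I_7$ is rational.
\end{theorem}

{\sl Proof:} The elements $-1\in O_7$ and $-1\in SL_2$ act in the same way, so
we may replace $O_7$ by $SO_7$. The group $SO_7\times SL_2$ acts generically
freely on $\overline Z$. Indeed, an element of $SO_7$ commuting with the two
general symmetric matrices $B'(0),B'(1)$ is the identity. An element of $SL_2$
fixing $L$ is the identity once $L',L''$ are independent, as they are at the
points of $Z$.

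Adding constant scalar matrices to $B''$ we get an equivariant decomposition
$\overline Z=Z_1\times\BA^1$, where $Z_1$ is given by $\tr B''(0)=0$. By the
no-name lemma,
$$I_7\approx Z_1/(SO_7\times SL_2)\times\BA^1
\approx(Z_1\times\BP^1)/(SO_7\times SL_2)\approx Z_1/(SO_7\times\mathbf B),$$
where the Borel subgroup $\mathbf B\subset SL_2$ acts by
$(L',L'')\mapsto(tL',t^{-1}L''+cL')$.

By Proposition~\ref{bundle}, $Z_1$ is birational to a vector bundle of rank $6$
over an open subset of the space $\BA^{70}$ of pairs $(B',L')$. The unipotent
radical of $\mathbf B$ acts by translations along the line subbundle spanned by
$(B'',L'')=(0,L')$. So the quotient by it is a vector bundle of rank $5$,
equivariant under $K=SO_7\times\BG_m$.

As a representation of $K$, the space $\BA^{70}$ is a sum of two copies of the
space $W$ of pairs $(S,l)$, where $S$ is a symmetric $7\times7$ matrix and
$l$ is a row vector. For a general pair, $S$ is diagonal with distinct
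eigenvalues in some orthonormal basis, and the coordinates of $l$ in this basis
are nonzero. An element $(h,t)$ of the stabilizer then has $h=\pm1$. Since
$-1\notin SO_7$, the action of $K$ on $W$ is generically free. Applying the
no-name lemma twice, we get
$$I_7\approx(\BA^{70}/K)\times\BA^5\approx(W/K)\times\BA^{40}.$$

The groups $K$ and $O_7\times\BG_m$ have the same orbits on $W$. A general
$O_7$-orbit is determined by the eigenvalues of $S$ and the squares of the
corresponding coordinates of $l$. Hence $\BC(W)^{O_7}$ is freely generated by
the $7$ coefficients of the characteristic polynomial of $S$ and the $7$
functions $lS^il^t$, $0\le i\le6$. The group $\BG_m$ fixes the former and
multiplies the latter by $t^2$. So $W/K\approx\BA^7\times\BP^6$, and
$I_7\approx\BA^{53}$.
\qed

\end{document}
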